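\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathcal P}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\htop{h_{top}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Local connectivity of isentropes of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the space of real polynomial interval maps with real critical points, the level sets of topological entropy are connected, but some of them are not locally connected. We show that this is exceptional. In every degree, the level set of entropy $h$ is locally connected and path connected unless $e^h$ is an algebraic integer. For cubic maps, each of these level sets is an arc.
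\end{abstract}

\section{Introduction and Statement of Results.}

The topological entropy $\htop(f)$ of a piecewise monotone interval map is the growth rate of the number of laps of its iterates \cite{MSz}. We study its level sets in spaces of polynomials. Fix $b\ge2$ and $\epsilon\in\{-1,1\}$. Let $\P=\P^b_\epsilon$ consist of the polynomials $f\colon[-1,1]\to[-1,1]$ of degree $b+1$ with $f(-1)=\epsilon$, $f(1)\in\{-1,1\}$ and with critical points $-1<c_1<\dots<c_b<1$. The \emph{isentropes} are the sets
$$
L_h=\{f\in\P:\htop(f)=h\},\qquad 0\le h\le\log(b+1).
$$
Milnor conjectured that they are connected. This was proved by Milnor \& Tresser \cite{MTr} for $b=2$ and by Bruin \& van Strien \cite{BS1} in general. Kozlovski \cite{K} later gave a second proof.

Much less is known about their finer topology. Milnor \& Tresser asked whether isentropes are contractible, and left this open even for cubic maps. Contractibility is conjectured in \cite{BS1}. On the other hand, Friedman \& Tresser \cite{FT} found combs in the zero isentrope of circle maps, and Bruin \& van Strien \cite{BS2} showed that for $b\ge4$ the set $L_h$ fails to be locally connected for a dense set of $h\in[0,\log(b-1)]$. In their examples $e^h$ is algebraic. They ask for which $h$ local connectivity fails, and in particular whether it can fail when $e^h$ is not algebraic. In \cite{BS1} they also raise the question whether any isentrope is locally connected. The closest positive result we know is that of Clark \& Trejo \cite{CT}, on local connectivity of the boundary of chaos in spaces of smooth maps.

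Call a point \emph{aperiodic} if its orbit does not converge to a cycle, and put
$$
\E_b=\{\htop(f): f\in\P \text{ has no aperiodic critical point}\}.
$$
For such $f$ the kneading determinant \cite{MT} is a rational function whose numerator lies in $1+t\Z[t]$. So $\E_b$ is a countable set of logarithms of algebraic integers.

\begin{theorem}[Local connectivity]\label{thm:lc}
If $h\notin\E_b$, and in particular if $e^h$ is not an algebraic integer, then $L_h$ is locally connected and path connected. Moreover, each map in $L_h$ is a limit both of maps of larger entropy and of maps of smaller entropy.
\end{theorem}

\begin{theorem}[Cubic isentropes]\label{thm:arc}
If $b=2$ and $h\notin\E_2$, then $L_h$ is homeomorphic to $[0,1]$.
\end{theorem}

Thus the question about non-algebraic values has a negative answer in every degree, and the cubic question of Milnor \& Tresser has a positive answer for all but countably many $h$. By \cite{BS2}, Theorem~\ref{thm:lc} needs an infinite exceptional set when $b\ge 4$.

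The difficulty comes from parabolic cycles which attract several critical points. The relative positions of these orbits are moduli which kneading theory does not see. After a perturbation the orbits can pass through the gate, and the moduli turn into combinatorics. This produces the combs in \cite{BS2}, and also the discontinuity of straightening \cite{DH,I}. So rigidity alone does not show that maps with almost the same combinatorics are close to each other.

In Section~\ref{sec:paths} we construct paths along which entropy is monotone and only one critical point changes its combinatorics. They generalize the bones of \cite{MTr}. The main work is in Section~\ref{sec:drift}, where we show that such paths cannot drift along the parabolic moduli. The theorems follow in Section~\ref{sec:proofs}.

{\bf Questions:} Is $L_h$ contractible when $b\ge3$ and $h\notin\E_b$? For which $h\in\E_b$ is $L_h$ locally connected? We do not settle either question.

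\subsection{Conventions and known results}

We write $c_i$ and $v_i$ for the critical points and values of whichever map is being iterated. Laps are closed. The \emph{itinerary} of a point is cut off at the first critical point in its orbit. \emph{Attracting} means that the multiplier has modulus less than one. A set is \emph{symmetric} if it is invariant under complex conjugation. A homeomorphism is \emph{symmetric} if it commutes with conjugation and is increasing on $\R$. It \emph{matches} critical orbits of $g$ and $\tilde g$ if it sends $g^t(c_i)$ to $\tilde g^t(c_i)$. We abbreviate quasiconformal to qc. The \emph{B\"ottcher map} is the symmetric conformal conjugacy between two basins of infinity.

Two maps in $\P$ are \emph{equivalent} if they are conjugate on $[-1,1]$ by an increasing homeomorphism under which parabolic cycles correspond. We use the following facts.

\begin{itemize}
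\item[(K1)] The critical values identify $\P$ with a convex, locally compact subset of $\R^b$; balls refer to these coordinates. Entropy is continuous on $\P$. It depends only on the itineraries of the $v_i$, and is monotone in each of them \cite[\S\S2--5]{MTr}.
\item[(K2)] There are no wandering intervals \cite{MS}. Every bounded Fatou component lies in an attracting or parabolic basin. Each cycle of components contains a critical point, so it consists of symmetric components. A symmetric component meets $\R$ in an interval.
\item[(K3)] The equivalence class is determined by the types of the non-repelling cycles and the order in which these cycles, the critical orbits and $\pm1$ lie on the line, see \cite[Section II.3]{MS}. Consequently, the maps whose aperiodic critical orbits eventually have itineraries in a given countable set fall into countably many classes.
\item[(K4)] Equivalent maps are conjugate by an increasing quasisymmetric map, and hyperbolic maps are dense in $\P$ \cite{KSS}. The case of parabolic cycles is treated in detail in \cite{CvS}. No map in $\P$ has an invariant line field on its Julia set \cite{Sh}.
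\end{itemize}

We also need the usual lifting principle.
\begin{itemize}
\item[(L)] Let $G\colon V'\to V$ and $\tilde G\colon\tilde V'\to\tilde V$ be branched coverings of symmetric simply connected domains which commute with conjugation. Suppose that their critical points are real and simple, and that their real laps agree in number and orientation. Then a symmetric homeomorphism $V\to\tilde V$ which sends each critical value to the corresponding one has a unique symmetric lift.
\end{itemize}
Indeed, $G^{-1}(\R)$ cuts $V'$ into one region above and one below each lap, and $G$ maps each region homeomorphically onto a half of $V$.

\section{Two preliminary lemmas}

\begin{lemma}\label{lem:rigid}
Let $g,\tilde g$ be equivalent. Suppose that symmetric $\kappa$-qc conjugacies matching the critical orbits are given near all attracting cycles and on all cycles of attracting petals. Then they extend to a symmetric $\kappa$-qc conjugacy of $\C$ which fixes $\pm1$ and extends the B\"ottcher map. In particular, $g=\tilde g$ if $\kappa=1$.
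\end{lemma}

\begin{proof}
Extend the conjugacy from (K4) to a symmetric qc map which is the B\"ottcher map near infinity. Lift it repeatedly and take a limit $\Psi_0$. This qc map is the B\"ottcher map on the whole basin of infinity, so it is a conjugacy on the Julia set.

By (L), the given maps extend to a $\kappa$-qc conjugacy $\chi$ on the bounded Fatou components. On the ideal boundary of a periodic component, $\chi^{-1}\Psi_0$ fixes the two real points and commutes with a topologically expanding circle map. So it is the identity there, and by lifting the same holds for all components. Hence $\chi^{-1}\Psi_0$ moves points a bounded hyperbolic distance. Replacing $\Psi_0$ by $\chi$ on these components therefore gives a homeomorphism, which is qc by the gluing lemma \cite[Lemma 2]{DH}. By (K4) its Beltrami coefficient vanishes on the Julia set.
\end{proof}

\begin{lemma}\label{lem:cycles}
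If $x$ is aperiodic for $f$, then each one-sided neighbourhood $J$ of $x$ contains preimages of infinitely many cycles.
\end{lemma}

\begin{proof}
By (K2), two iterates $f^m(J)$ and $f^{m+q}(J)$ meet. The closure of $\bigcup_k f^{m+kq}(J)$ is then an $f^q$-invariant interval containing an aperiodic point. By Coppel's theorem \cite{Co}, it contains infinitely many periodic points.
\end{proof}

\section{Paths along which entropy is monotone}\label{sec:paths}

Let $t_i(g)\in\{1,2,\dots,\infty\}$ be the first positive time at which the orbit of $c_i$ meets a critical point. If $t_i<\infty$, we say that $c_i$ is \emph{tied}, and call the equation $g^{t_i}(c_i)=c_k$ its \emph{tie}. A map is \emph{tame} if its untied critical points have infinite, mutually disjoint orbits which converge to attracting cycles with non-zero multiplier. Hyperbolic maps without critical relations are tame, so tame maps are dense.

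Fix an index $a$ and write $c=c_a$. A map is \emph{$a$-tame} if the same condition holds for the untied critical points other than $c$. We call these points, and their limit cycles, \emph{held}. Let $T_i(g)\in\{0,1,\dots,\infty\}$ be the first time at which the orbit of $c_i$ meets $c$. If $g$ is $a$-tame and $T_i=\infty$, then this orbit converges to a held cycle or lands on a superattracting one.

In this section, $c$ is aperiodic for a map $f_0$, and $\B$ is a small closed ball about $f_0$. All maps are taken in a neighbourhood of $\B$ in which $|v_a|<1$ and in which $c$ is separated from $\pm1$ by preimages of repelling cycles. Then an $a$-tame map has all $|v_i|<1$. It has no neutral cycle in $\{\pm1\}$, since the immediate basin of such a cycle would have to contain $c$.

A held cycle which attracts $m$ held points has $m$ \emph{invariants}: its multiplier, and the $m-1$ ratios of the linearizing coordinates of fixed iterates of these points. Prescribing the invariants and the ties of the $c_i$, $i\ne a$, gives $b-1$ real-analytic equations.

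\begin{lemma}\label{lem:trans}
At an $a$-tame map these equations have independent differentials. If $c$ is tied, this remains true when its tie is added.
\end{lemma}

\begin{proof}
For the ties we use Thurston's argument with quadratic differentials; compare \cite{LSS}. Fix a tied $c_i$, and put $t=t_i$, $x_k=g^k(c_i)$ and $a_k=Dg^{t-k}(x_k)\neq0$ for $1\le k\le t$. The derivative of the tie in the direction of a polynomial $u$ of degree at most $b+1$ is
$$
\Lambda_i(u)=a_1u(c_i)+\int u^\sharp\,d\nu_i,\qquad \nu_i=\sum_{k=1}^t a_k\delta_{x_k}.
$$
Here $u^\sharp=u'/g''$ at critical points and $u^\sharp=u/g'$ elsewhere.

Suppose that $\sum\lambda_i\Lambda_i(u)=0$ whenever $u(\pm1)=0$. The same holds for infinitesimal affine conjugacies. As no cycle in $\{\pm1\}$ is neutral, it then holds for all $u$. For a regular value $w$, take the polynomial
$$
u(z)=\frac1{w-g(z)}-g'(z)\sum_{g(y)=w}\frac1{g'(y)^2(y-z)}.
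$$
With $\nu=\sum\lambda_i\nu_i$ and $q(w)=\int(w-z)^{-1}d\nu(z)$, this gives $q(w)=\sum_{g(y)=w}q(y)/g'(y)^2$. Hence $\int_D|q|\le\int_{g^{-1}(D)}|q|$ for a large disc $D$. Since $g^{-1}(D)\Subset D$, we get $q=0$ and $\nu=0$. The values $u(c_i)$ are arbitrary, so all $\lambda_i$ vanish.

Finally, symmetric qc deformations of the quotient tori of the held cycles preserve all ties, and vary the invariants smoothly and independently.
\end{proof}

So each $a$-tame map lies on a maximal connected analytic curve of $a$-tame maps on which the invariants and the $t_i$, $i\neq a$, are constant. We call this curve a \emph{leaf}. Along a leaf,
\begin{equation}\label{eq:order}
\text{the points } g^t(c_i),\ 0\le t\le T_i, \text{ keep their order and their coincidences.}
\end{equation}
Indeed, each of them is either a fixed iterate of a held point, or has a constant finite itinerary, which determines it.

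\begin{lemma}\label{lem:persist}
Consider a path of $a$-tame maps on which the $t_i$, $i\ne a$, and the invariants of a held cycle are constant. Suppose that $c$ never lies in its immediate basin. Then the cycle and its held points persist, with the same invariants, for every accumulation map of the path.
\end{lemma}

\begin{proof}
Normalize the linearizing coordinate by one of the held points. Each critical orbit in the immediate basin joins a held orbit without passing through $c$, so its coordinate is a non-zero constant. The boundary of the maximal linearization disc contains a critical point of the return map. Hence the radius of this disc, measured in the linearizing coordinate, takes only finitely many positive values. By continuity, fixed iterates of the held points stay at fixed coordinates well inside this disc along the whole path. The inverse linearizing maps form a normal family, and their limits are non-constant because the multiplier is fixed.
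\end{proof}

Now suppose that $c$ lies in the immediate basin of an attracting cycle $O$ of an $a$-tame map, with linearizing or B\"ottcher coordinate $\zeta$. As in \cite{BH}, we \emph{stretch} the basin by the invariant Beltrami forms $\frac{s}{s+2}\,\zeta\,d\bar\zeta/(\bar\zeta\,d\zeta)$, $s\ge0$. This gives a path of mutually conjugate maps in $\P$, on which the invariants of the other cycles are constant.

\begin{lemma}\label{lem:stretch}
If this path stays in $\B$, then it converges to an $a$-tame map. For that map, $c$ is periodic and all critical points from the basin of $O$ are tied.
\end{lemma}

\begin{proof}
A compact subset of a periodic component of the basin is surrounded, inside that component, by an annulus between two level curves of $|\zeta|$. Its modulus is multiplied by $1+s$. The filled Julia sets are uniformly bounded, so the compact set shrinks to a point. Hence, for each accumulation map, $c$ is periodic and all critical orbits in question land on its cycle in bounded time. These maps are $a$-tame by Lemma~\ref{lem:persist}. They form a connected set, which is countable by Lemma~\ref{lem:trans}.
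\end{proof}

\begin{lemma}\label{lem:leaf}
Entropy is monotone along every leaf $\Gamma$. If $\Gamma\subset\B$ is a closed curve, then somewhere on $\Gamma$ the point $c$ lies in the immediate basin of a held cycle.
\end{lemma}

\begin{proof}
First note that two maps on $\Gamma$ coincide if $v_a$ has the same itinerary for both, and this itinerary is finite or not eventually periodic. Indeed, they are equivalent by \eqref{eq:order} and (K3), and Lemma~\ref{lem:rigid} applies with $\kappa=1$.

On $\Gamma$, entropy is a monotone function of the itinerary of $v_a$. The ordered set of itineraries embeds in $\R$. So all but countably many values of the entropy on $\Gamma$ correspond to a single itinerary, which is infinite and not eventually periodic. Such values are taken only once. A continuous function with this property is monotone.

Suppose that $\Gamma$ is a closed curve which violates the second statement. If $c$ is tied somewhere on $\Gamma$, take a tie $g^t(c)=c_k$ with $t$ minimal. By Lemma~\ref{lem:trans} the function $g^t(c)-c_k$ has a simple zero on $\Gamma$, and hence a second zero. This contradicts the first paragraph. So $c$ is never tied, and its itinerary is constant. By Lemma~\ref{lem:stretch}, $c$ never lies in the immediate basin of an attracting cycle which is not held either, because stretching that basin would keep us in $\Gamma$.

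By (K3), $\Gamma$ contains two distinct equivalent maps. For these, $c$ must lie in an attracting basin. Otherwise Lemma~\ref{lem:rigid} would again apply with $\kappa=1$, since a parabolic basin contains only the critical grand orbit of $c$. The immediate basin of the limit cycle of $c$ contains only critical orbits which avoid $c$. So this cycle persists on $\Gamma$, and by (L) the dynamics on its immediate basin has a constant conformal model.

Fix $T$ such that $g^T(c)$ lies in a component of this immediate basin, and consider a component of the open subset of $\Gamma$ where this holds. The position of $g^T(c)$ in the model maps it continuously and properly to an open real interval. This map is locally injective by Lemma~\ref{lem:rigid}, so it is onto. But the interval contains a preimage of a critical point. So $c$ is tied somewhere, a contradiction.
\end{proof}

\begin{proposition}\label{prop:path}
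Choose a sign $\pm$. From each tame map inside $\B$ there is a path of $a$-tame maps in $\B$ to the bounding sphere, along which $\pm\htop$ is non-decreasing. Whenever $g$ precedes $\tilde g$ on this path, the following hold.
\begin{itemize}
\item[(P1)] $t_i(\tilde g)\le t_i(g)$ and $T_i(\tilde g)\le T_i(g)$ for $i\neq a$.
\item[(P2)] The map $g^t(c_i)\mapsto\tilde g^t(c_i)$, $0\le t\le T_i(\tilde g)$, is well defined and non-decreasing. It is injective on the union of the orbits with $T_i(\tilde g)=\infty$.
\item[(P3)] Near the limit cycles of the latter orbits, it extends to a symmetric conformal conjugacy.
\end{itemize}
\end{proposition}

\begin{proof}
If $c$ lies in the immediate basin of a held cycle, stretch that basin. Otherwise follow the leaf in a direction in which $\pm\htop$ does not decrease, and stop once $c$ lies in such a basin. In both cases stop for good on reaching the sphere.

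If we never stop on a leaf, then by Lemma~\ref{lem:leaf} we run into one of its ends. An accumulation map $g^*$ satisfies the equations of the leaf and is $a$-tame, by Lemma~\ref{lem:persist}. It does not lie on the leaf, so some $t_i$, $i\neq a$, has dropped. Near $g^*$ the leaf is a union of branches of a semi-analytic curve, so the end converges to $g^*$.

Now repeat. After each completed stretch or end of a leaf, the pair
$$
\Bigl(\#\{\text{held points}\},\ \sum_{i\ne a,\ t_i<\infty}t_i\Bigr)
$$
has decreased lexicographically. So we reach the sphere after finitely many arcs.

By \eqref{eq:order}, the properties hold on each arc without its final point. Property (P1) and the first part of (P2) pass to the final point by continuity. Suppose that two points merge there, on orbits which still avoid $c$, and let $J$ be the interval between them. Their common limit orbit converges to an attracting cycle not containing $c$. So this is not the cycle being stretched.

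Shortly before the final point, all images of $J$ are short non-degenerate intervals. They shrink to the continuation of this cycle, and their endpoints lie on critical orbits avoiding $c$. If the continuation is superattracting, then these orbits are finite, which is absurd. Otherwise it is held. Then the endpoints of a fixed high image of $J$ have constant, distinct linearizing coordinates, and cannot merge. This proves (P2).

In particular, the superattracting cycles in (P3) keep their local degrees. The other cycles in (P3) keep their invariants, and (P3) follows.
\end{proof}

\section{Paths which do not drift}\label{sec:drift}

\begin{proposition}\label{prop:drift}
Let $c=c_a$ be untied and aperiodic for $f_0$. Let $\gamma_n$ be paths in $\B$ as in Proposition~\ref{prop:path}, whose initial points converge to $f_0$. Then
$$
\liminf_{n\to\infty}\ \min_{g\in\gamma_n}t_a(g)<\infty .
$$
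\end{proposition}

Throughout this section we assume the contrary, and we pass to subsequences freely. Thus $\gamma_n$ converges to a non-degenerate continuum $\K\ni f_0$. We shall take an extremal qc conjugacy between two maps in $\K$, and use the paths to construct a second one which violates Teichm\"uller's uniqueness theorem.

\subsection{Construction of a puzzle and of an extremal conjugacy}

{\bf Step 1. Two equivalent limit maps.}
For the initial map of $\gamma_n$, choose a sequence of laps followed by the orbit of $v_i$. We may assume that it converges to a sequence $\omega_i$ as $n\to\infty$. For each map in $\K$, the orbit of $v_a$ follows $\omega_a$ by our assumption. By (P2), the orbit of any other $v_i$ follows $\omega_i$ forever or until it meets $c$. So every critical orbit eventually follows a tail of some $\omega_i$.

For a map in $\K$, call a real point \emph{good} if it lands on a repelling cycle whose itinerary is not such a tail. This excludes only finitely many cycles. The orbit of a good point contains no critical point.

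Good points continue over all of $\K$. To see this, note that no non-repelling cycle has the eventual itinerary of a good point, because it would attract a critical orbit with that eventual itinerary. It follows that a good point is determined by its itinerary, since two repelling periodic points with the same itinerary enclose a non-repelling one. It also follows that a limit of good points with a given itinerary is good. So the maps having such a point form an open and closed subset of $\K$.

Each good point therefore continues along $\gamma_n$ for large $n$. Moreover,
\begin{equation}\label{eq:nocross}
\text{along $\gamma_n$, no point $g^t(c_i)$ with $t\le T_i(g)$ meets this continuation,}
\end{equation}
because the orbit of $g^t(c_i)$ contains $c$ or converges to an attracting cycle.

By Lemma~\ref{lem:cycles}, each $f_0^t(c)$, $t\ge1$, is separated from the critical points by good points. This persists on the connected set $\K$. So $c$ is untied and aperiodic for all maps in $\K$, and good points accumulate on $c$ from both sides.

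By (K3), $\K$ contains two equivalent maps $f\neq\tilde f$. Choose $g_n,\tilde g_n\in\gamma_n$ converging to them. Exchanging names if necessary, $g_n$ precedes $\tilde g_n$.

\medskip\noindent
{\bf Step 2. A conjugacy away from $c$.}
Choose finite forward invariant sets $Z_1\subset Z_2\subset\cdots$ of good points of $f$, such that the components $I_j\ni c$ of $\R\setminus Z_j$ satisfy $I_{j+1}\Subset I_j$ and shrink to $c$. We assume that $c$ is the only critical point in $I_1$.

For $g$ near $\K$, let $\G_j(g)$ consist of $Z_j$, the external rays landing on $Z_j$, and the region where the Green function is at least $1/j$. The components of $\C\setminus g^{-m}(\G_j)$ are the \emph{pieces} of depth $m$. Let $W_j(g)$ be the piece of depth $0$ containing $c$. It meets $\R$ in $I_j$. Let $E_j(g)$ be the set of points whose orbits never enter $W_j(g)$. Its complement is a disjoint union of pieces, the \emph{entry domains}; one of them is $W_j(g)$ itself. The first entry map sends each entry domain properly onto $W_j(g)$. Its degree is at most $2^b$, because the intermediate images are disjoint.

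When $j$ is fixed and $n$ is large, we write $g=g_n$, $W=W_j(g_n)$ and $E=E_j(g_n)$, and use tildes for $\tilde g_n$. A piece of depth $m$ \emph{survives} if its images at times $0,\dots,m$ lie outside $W$. By \eqref{eq:nocross}, entry domains and surviving pieces move continuously along the path from $g$ to $\tilde g$, and keep their critical points. The B\"ottcher map identifies their boundaries. We call this identification the \emph{marking}.

The next lemma is a variant of the spreading principle of \cite{KSS}. It gives no bound on the dilatation.

\begin{lemma}\label{lem:spread}
There is a symmetric qc map $\chi_{j,n}$ of $\C$ which sends entry domains to the corresponding ones and respects their marking. On $E$ it conjugates $g$ to $\tilde g$, matches the critical orbits with $T_i(\tilde g)=\infty$, and satisfies $\bar\partial\chi_{j,n}=0$ almost everywhere.
\end{lemma}

\begin{proof}
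Each marking has a qc extension. At depth $0$ this follows from the $\lambda$-lemma, and in general we lift in a collar of the boundary.

Take $m_0$ so large that all critical points outside $E$ have entered $W$ by time $m_0$. Use such extensions, chosen symmetrically, on the entry domains of depth at most $m_0$ and on the surviving pieces of depth $m_0$. Use the B\"ottcher map elsewhere. By (P2) and (P3), we can arrange that the resulting map matches the required orbits in $E$, and is a conformal conjugacy near their limit cycles.

Now lift this map repeatedly on the surviving pieces of depth $m_0$, using (L), and leave it unchanged elsewhere. The dilatation does not increase. A cycle of bounded Fatou components in $E$ contains a critical point, so it belongs to one of the attracting cycles above. Hence the sequence stabilizes outside the intersection of $E$ with the Julia set. Its limit has all the stated properties, provided this intersection has zero area.

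Take a point of the intersection which does not land on $Z_j$. Its orbit is infinitely often at a definite distance from the boundaries of the surviving pieces of depth $m_0$. It also stays away from the critical orbits contained in $E$. So discs of a definite size pull back univalently to our point. Each contains a definite portion of the basin of infinity. By Koebe's theorem, the point is not a density point of the Julia set.
\end{proof}

We also need to compare $g_n$ with $f$. For fixed $j$ there are symmetric qc maps $\phi_n\to\mathrm{id}$, with dilatation tending to $1$, which send $\G_j(f)$ to $\G_j(g_n)$ by the B\"ottcher map and conjugate $f$ to $g_n$ on a fixed neighbourhood $N$ of $Z_j$. Indeed, $\G_j$ moves holomorphically near $f$. Extend this motion by \cite{BR} to a fundamental annulus of each cycle in $Z_j$, pull it back to $N$, and extend it again to $\C$. Define $\tilde\phi_n$ in the same way for $\tilde f$. We take $\overline N$ disjoint from $\overline{W_{j+1}(f)}$.

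\medskip\noindent
{\bf Step 3. The extremal conjugacy.}
Let $O$ be an attracting cycle of $f$. For large $j$ and $n$, the immediate basin of its continuation lies in $E$, and $\chi_{j,n}$ is a conformal conjugacy on it. By \eqref{eq:nocross}, a critical orbit of $g_n$ which enters this basin by time $T_i(\tilde g_n)$ has $T_i(\tilde g_n)=\infty$, so it is matched. Letting $n\to\infty$ gives a conformal conjugacy between $f$ and $\tilde f$ near $O$ which matches the critical orbits. The limit is non-constant because multipliers are preserved, so that the image basins contain discs of a definite size.

For each cycle of parabolic components of $f$, choose one component and a real Fatou coordinate $\Phi$ on it. Extend $\Phi$ to the whole basin by the first landing map. The quotient of the basin by the dynamics is a cylinder $\C/\Z$, which we puncture at the images of the critical points. The symmetric homeomorphisms onto the corresponding punctured cylinder of $\tilde f$ which match the punctures lie in one isotopy class.

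By Teichm\"uller's theorem, this class contains a unique map of least dilatation, and its Beltrami coefficient has constant modulus. By uniqueness it is symmetric. Let $\kappa$ be the largest of these least dilatations, with $\kappa=1$ if $f$ has no parabolic cycle. Lift the extremal maps to the petals. Lemma~\ref{lem:rigid} gives a $\kappa$-qc conjugacy $\Psi$ from $f$ to $\tilde f$, which extends the conformal conjugacies above. Since $f\ne\tilde f$,
\begin{equation}\label{eq:kappa}
\kappa>1 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:drift}}

The map $\Psi$ need not match limits of high iterates of the critical points. The first lemma bounds the error.

\begin{lemma}\label{lem:pairs}
Suppose that $m_n\le T_i(\tilde g_n)$, $g_n^{m_n}(c_i)\to y$ and $\tilde g_n^{m_n}(c_i)\to\Psi(y')$. Then either $y=y'$, or $J=[y,y']$ lies in a parabolic basin of $f$ and $\diam\Phi(J)\le2$.
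\end{lemma}

\begin{proof}
Let $y\neq y'$. Suppose that $m_n+k\le T_i(\tilde g_n)$ for infinitely many $n$. By (P2) and \eqref{eq:nocross}, the open interval between $f^k(y)$ and $f^k(y')$ then contains no critical point, no good point, and no point of a critical orbit lying in the Fatou set.

If $m_n+k=T_i(\tilde g_n)$ infinitely often, then $f^k(y')=c$. As good points accumulate on $c$, also $f^k(y)=c$. This is impossible, since $f^k$ is monotone on $J$. So the previous paragraph applies to all $k$, and all iterates of $f$ are monotone on $J$.

By (K2), $J$ meets a bounded Fatou component. It cannot contain the whole real trace of that component, because this trace contains a preimage of a critical point. So $y$ or $y'$ lies in the component. If the basin is attracting, then Step~3 gives $f^k(y)=f^k(y')$ for large $k$, a contradiction. So it is parabolic. A high iterate of this endpoint lies in a petal, strictly between two points of a critical orbit whose Fatou coordinates differ by $2$. The corresponding image of $J$ lies between the same two points.
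\end{proof}

Call a point \emph{safe} if, for some $j$, it has a neighbourhood which lies in $E_j(g_n)$ for all large $n$. Points in the basin of infinity of $f$ are safe. A compact subset of a symmetric bounded Fatou component of $f$ is disjoint from $W_j(g_n)$ for large $j$ and $n$. So a point $z$ of such a component is safe if and only if $f(z)$ is. In particular, all points in symmetric components of attracting basins are safe.

\begin{lemma}\label{lem:safe}
After passing to a subsequence, each cylinder contains a closed disc $\Delta$ such that all points of symmetric components which project into $\Delta$ are safe.
\end{lemma}

\begin{proof}
It suffices to show that safe points accumulate somewhere on the real trace of each periodic parabolic component. Let $f^q$ fix all periodic components. Suppose that the parabolic point $p$ is the right endpoint of the trace; the other case is the same. We use induction on $p$, from right to left.

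Fix a small $r>0$ and $x\in(p-r,p)$, and put $J=[x,f^q(x)]$. As long as the $g_n^q$-iterates of $[x,g_n^q(x)]$ stay in $[p-r,p+r]$, they have disjoint interiors. So the sum of their lengths is bounded. By the standard distortion estimate, these iterates are univalent, with bounded distortion, on a fixed complex neighbourhood of $J$, and keep it near $p$. If they stay forever, for a subsequence of $n$, then the points of $J$ are safe.

Otherwise $p$ is repelling on the right. The last of these iterates then converges, along a subsequence, to a real univalent map $\mathcal L$; it is a Lavaurs map, see \cite{D}. It sends $J$ onto an interval $[y,f^q(y)]$ to the right of $p$, and $z$ is safe whenever $\mathcal L(z)$ is.

If $\mathcal L(J)$ meets the Julia set or an attracting basin, we are done. If not, it lies in an $f^q$-invariant parabolic component, and projects onto the whole real circle of the cylinder. The real trace of this component has $p$ as its left endpoint, so its parabolic point is the right endpoint. Now the induction hypothesis applies.
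\end{proof}

For fixed $j$, the map
$$
H_W=\tilde\phi_n\circ\Psi\circ\phi_n^{-1}\colon W\to\tilde W
$$
respects the marking and has dilatation at most $\kappa+o(1)$. Suppose that $i\ne a$ and that the orbit of $c_i$ enters $W$. Let $x_i\in W$ and $\tilde x_i\in\tilde W$ be its points of first entry, and put $J_i=[x_i,H_W^{-1}(\tilde x_i)]$. These intervals are the obstruction to lifting $H_W$. We show that they can be enclosed in discs whose preimages have small total area.

\begin{lemma}\label{lem:area}
After passing to subsequences in $j$ and $n$, the following holds with a constant $C$ independent of $j$ and $n$. For each $j$ and all large $n$, there are disjoint symmetric topological discs in $W$ such that each $J_i$ lies in one of them, and has hyperbolic length at most $C$ in it. If $\A_{j,n}$ is the family of all components of the preimages of these discs under the first entry map, then
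$$
\lim_{j\to\infty}\limsup_{n\to\infty}\sum_{A\in\A_{j,n}}(\diam A)^2=0 .
$$
\end{lemma}

\begin{proof}
Fix $j$. We construct discs around the intervals $J_i^*=\phi_n^{-1}(J_i)$ in the plane of $f$, and transport them by $\phi_n$.

The intervals may approach $\partial W_j(f)$. To deal with this, take a small open neighbourhood $N'\subset N$ of $Z_j$. Let $k_n\ge0$ be minimal with $f^{k_n}(J_i^*)\not\subset N'$. It exists by \eqref{eq:nocross}, and neither critical orbit meets $c$ before this time. Since $\phi_n$ and $\tilde\phi_n$ are conjugacies near $Z_j$, Lemma~\ref{lem:pairs} applies to the limit of $f^{k_n}(J_i^*)$. So this limit is either
\begin{itemize}
\item[(a)] a compact subset of a parabolic basin, in which case $J_i^*$ lies in that basin and $\diam\Phi(J_i^*)\le3$ for large $n$; or
\item[(b)] a point outside $Z_j$ and outside the parabolic basins.
\end{itemize}

\emph{Discs of type (a).} Fix $R\ge6$ so large that every disc of radius $R$ centred on $\R$ contains a lift of each disc $\Delta$ from Lemma~\ref{lem:safe}. Put a disc of radius $R$ about the midpoint of each $\Phi(J_i^*)$. Whenever two discs meet, replace them by the smallest disc whose concentric half contains both. We obtain disjoint discs with radii in $[R,4^bR]$, whose concentric halves cover the intervals.

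Let $D\supset J_i^*$ be the component of the $\Phi$-preimage of such a disc. Let $\hat D\supset D$ be the component over the disc of twice the radius. The successive returns of $\hat D$ to a periodic component lie over successive integer translates of this doubled disc. So the orbit of $\hat D$ meets each critical point a bounded number of times. Hence $\hat D$ is simply connected, and $\Phi|\hat D$ is proper with degree bounded in terms of $b$ and $R$. This bounds the hyperbolic length of $J_i^*$ in $D$. Also $\hat D\subset W_j(f)$, since $\hat D$ lies in a Fatou component.

Each forward image of $D$ is surrounded, inside the basin, by an annulus of definite modulus. So its diameter is at most a constant times its distance to $Z_j$. If $N'$ was chosen small enough, then $f^k(D)\subset N$ for $k<k_n$. Furthermore, $f^{k_n}(D)$ lies in a compact subset of a symmetric component, independent of $n$.

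Let $D'$ be the part of $D$ which projects into $\Delta$. By Lemma~\ref{lem:safe} and compactness, there is $j'>j$ such that, for all large $n$,
\begin{equation}\label{eq:avoid}
\text{the $g_n$-orbit of $\phi_n(D')$ never enters $W_{j'}(g_n)$.}
\end{equation}

\emph{Discs of type (b).} Pull back a small fixed disc about the limit point. This shows that, in the hyperbolic metric of $W_j(f)$, both the length of $J_i^*$ and its distance to the complement of the parabolic basins tend to zero. Uniformize $W_j(f)$ symmetrically by a strip. The same merging procedure gives disjoint round discs, with radii tending to zero, whose concentric halves cover these intervals. For fixed $j$, the discs of type (a) stay at a definite hyperbolic distance from the complement of the parabolic basins, as one sees by pulling back from time $k_n$. So the two families are disjoint for large $n$.

\emph{The area estimate.} An entry domain $V$ contains at most $b2^b$ components $A$ of type (b). Their hyperbolic diameters in $V$ tend to zero uniformly, so $(\diam A)^2\le o(1)\area V$. The entry domains are disjoint and lie in a bounded set. Hence type (b) contributes $o(1)$ to the sum.

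Let $A$ be of type (a), with entry time $m$, and let $A'\subset A$ be the preimage of $\phi_n(D')$. The map $\Phi\circ\phi_n^{-1}\circ g_n^m$ sends a simply connected neighbourhood of $A$ properly onto the doubled disc, with bounded degree and dilatation. In the hyperbolic metric of this neighbourhood, $A$ has bounded diameter and $A'$ contains a disc of definite radius. So $(\diam A)^2\le C_1\area A'$, with $C_1$ independent of $j$ and $n$. Writing $X_{j,n}$ for the union of the sets $A'$, we get
$$
\sum_{A\in\A_{j,n}}(\diam A)^2\le C_1\area X_{j,n}+o(1).
$$

Thin out the sequence of $j$ so that the successor of $j$ is at least $j'$. A point of $X_{j,n}$ enters $W_j(g_n)$, but by \eqref{eq:avoid} it enters none of the later, smaller pieces. So any finite number of the sets $X_{j,n}$ are pairwise disjoint when $n$ is large. Along a diagonal subsequence, the limits $\lim_n\area X_{j,n}$ exist. They are summable in $j$, and therefore tend to zero.
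\end{proof}

\begin{lemma}\label{lem:improve}
There is a constant $\kappa'$ such that, for large $j$ and then large $n$, there is a symmetric $\kappa'$-qc map $H_{j,n}$ of $\C$ with the following properties.
\begin{itemize}
\item[(A)] It equals $\chi_{j,n}$ on $E$, and sends $c_i$ to the corresponding critical point for $i\ne a$.
\item[(B)] Its dilatation is at most $\kappa+o(1)$ outside the members of $\A_{j,n}$.
\item[(C)] $H_{j,n}\circ g=\tilde g\circ H_{j,n}$ outside $W$ and outside those members of $\A_{j,n}$ which contain a critical point.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:area}, we may assume that each member of $\A=\A_{j,n}$ contains at most one critical point. We define maps $H_V\colon V\to\tilde V$ on the entry domains by induction on the depth, starting with $H_W$. They will respect the marking and have the following property.

\begin{itemize}
\item[$(*)$] Let $i\ne a$, let $t$ be at most the entry time of $c_i$, and suppose that $x=g^t(c_i)\in V$. Then $x$ and $x'=H_V^{-1}(\tilde g^t(c_i))$ lie in one member of $\A$, at bounded hyperbolic distance in it.
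\end{itemize}

For $W$ this is Lemma~\ref{lem:area}. Let $V'\neq W$ be an entry domain and $V=g(V')$. If $V'$ contains no critical point, lift $H_V$ univalently. All bounds are unchanged.

Otherwise, for each $c_k\in V'$ let $A_k\in\A$ contain $c_k$. By $(*)$ there is a symmetric qc map $\psi_k$, supported in $g(A_k)$, which sends $v_k$ to $H_V^{-1}(\tilde g(c_k))$. It can be chosen with bounded dilatation and bounded hyperbolic displacement. Put $\hat g=\psi_k\circ g$ on $A_k$, and $\hat g=g$ on the rest of $V'$. By (L) there is a symmetric $H_{V'}$ with
$$
\tilde g\circ H_{V'}=H_V\circ\hat g .
$$

To check $(*)$ for $x\in V'$, note that $g(x)$ and $\hat g(x')$ lie at bounded distance in one member $A$ of $\A$. So the same is true of $g(x)$ and $g(x')$. By (P2), $x$ and $x'$ lie in one lap. Hence $[x,x']$ lies in one component of $g^{-1}(A)$. This component maps to $A$ with degree at most two, so $[x,x']$ has bounded length in it.

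The bounds deteriorate only at domains containing a critical point, and the orbit of a domain meets at most $b$ of these before it reaches $W$. So they are uniform in $V$, $j$ and $n$. Outside the members of $\A$, the map $H_V$ is a holomorphic lift of $H_W$.

Finally, replace $\chi_{j,n}$ by $H_V$ on one entry domain after another. Their boundaries consist of finitely many analytic arcs and points, so this gives a uniformly qc sequence. Its limit $H_{j,n}$ agrees with $\chi_{j,n}$ on $E$, and so $\bar\partial H_{j,n}=0$ almost everywhere on $E$. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Choose $n(j)$ growing fast, and let $H$ be a limit of the maps $H_{j,n(j)}$. These maps are $\kappa'$-qc, and have dilatation at most $\kappa+o(1)$ outside sets whose area tends to zero. By semicontinuity of the dilatation \cite[Chapter IV]{LV}, $H$ is $\kappa$-qc.

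The map $H$ is symmetric and is conformal near every safe point. It is the B\"ottcher map on the basin of infinity, so it sends Fatou components of $f$ to Fatou components of $\tilde f$. By (A) and (C), it conjugates $f$ to $\tilde f$ on the symmetric bounded components, and matches their critical points.

Thus $H$ induces on each punctured cylinder a $\kappa$-qc map in the isotopy class of Step~3. On a cylinder whose least dilatation is $\kappa$, this must be the Teichm\"uller map. But by Lemma~\ref{lem:safe} it is conformal on the interior of $\Delta$. So $\kappa=1$, contradicting \eqref{eq:kappa}.
\end{proof}

\section{Proof of Theorems~\ref{thm:lc} and \ref{thm:arc}}\label{sec:proofs}

We first show that the entropy can be changed by a definite amount along short monotone paths.

\begin{lemma}\label{lem:leave}
Let $h\notin\E_b$ and $f\in L_h$, and let $g_n\to f$ be tame. Choose a sign $\pm$ and a ball about $f$. Then, along a subsequence, there are paths in this ball from $g_n$ to maps $g_n'$, on which $\pm\htop$ is non-decreasing, such that $g_n'\to f'$ and $\pm(\htop(f')-h)>0$.
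\end{lemma}

\begin{proof}
Since $h\notin\E_b$, the map $f$ has an aperiodic critical point. The last critical point $c_a$ on its orbit is untied and aperiodic, so $t_a(g_n)\to\infty$.

Apply Propositions~\ref{prop:path} and \ref{prop:drift} in a very small ball. Along a subsequence, we reach maps $g_n'\to f'$ with $t_a(g_n')$ bounded. They are $a$-tame and $c_a$ is tied, so they are tame. By (P1), every $t_i$ which was bounded along the sequence is still bounded.

If $\htop(f')\neq h$, we are done. Otherwise repeat the argument with $g_n'\to f'$. Each round increases the number of indices $i$ for which $t_i$ is bounded. So there are at most $b$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
The last assertion follows from Lemma~\ref{lem:leave} and the density of tame maps.

Suppose that $L_h$ is not locally connected. Then there are $f\in L_h$, a compact ball $\B\subset\P$ about $f$, and maps $f_n\to f$ in $L_h$ which lie outside the component of $L_h\cap\B$ containing $f$. By compactness, there are $\eta_n>0$ such that $f_n$ and $f$ lie in different components of $\{g\in\B:|\htop(g)-h|\le\eta_n\}$. Put
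$$
U_n^\pm=\{g\in\B:\pm(\htop(g)-h)>-\eta_n\}.
$$
Choose tame maps $g_n\to f$ so close to $f_n$ that the segment between them lies in $U_n^+\cap U_n^-$.

Apply Lemma~\ref{lem:leave} with the sign $+$. The path from $g_n$ to $g_n'$ lies in $U_n^+$. For large $n$, so does the segment from $g_n'$ to $f'$, because $\htop(f')>h$. A Hausdorff limit of the paths is a continuum which contains $f$ and $f'$ and on which $\htop\ge h$. So $f_n$ and $f$ lie in one component of $U_n^+$. Along a further subsequence, they also lie in one component of $U_n^-$.

The sets $U_n^\pm$ form an open cover of the convex set $\B$. By the Mayer--Vietoris sequence, the map
$$
H_0(U_n^+\cap U_n^-)\to H_0(U_n^+)\oplus H_0(U_n^-)
$$
is injective. Hence $f_n$ and $f$ lie in one component of $U_n^+\cap U_n^-$. This contradicts the choice of $\eta_n$.

So $L_h$ is locally connected. It is a locally compact metric space, and it is connected by \cite{BS1}. Hence it is path connected.
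\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
The closure of $\P^2_\epsilon$ is a triangle. The missing side consists of monotone maps, and the opposite vertex has entropy $\log3$. On the closed triangle, entropy is continuous and has connected level sets \cite{MTr}. So $L_h$ is a locally connected continuum. Moreover, the sets $U^\pm=\{\pm(\htop-h)>0\}$ are path connected, and both meet the boundary of the triangle.

Suppose that $L_h$ contains a triod. Take small, disjoint, path connected neighbourhoods $M_1,M_2,M_3$ in $L_h$ of its three tips. By Theorem~\ref{thm:lc}, each tip lies in the closure of both $U^+$ and $U^-$. Following a short segment towards the tip until it first meets $L_h$, we find a point of $M_k$ which is accessible from $U^+$, and one which is accessible from $U^-$.

So $M_1,M_2,M_3$ are joined by three disjoint trees: one in $U^+$, one in $U^-$, and one in the triod. This gives a planar graph with $K_{3,3}$ as a minor, which is impossible.

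A locally connected continuum without triods is a point, a circle or an arc. A point does not separate the triangle. A circle would enclose $U^+$ or $U^-$, but both meet the boundary. Hence $L_h$ is an arc.
\end{proof}

\end{document}
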